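\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ini}{in}
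\DeclareMathOperator{\NF}{NF}

\begin{document}

\title[Equidistribution of zeros on recursive graphs]{Equidistribution of zeros for recursive graphs and polynomial dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zeros of the independence polynomials of every recursive sequence of graphs have a limiting distribution after averaging over the generations. More precisely, outside a set of generations of density zero, the normalized zero counting measures are asymptotic to an almost periodic sequence. Nothing is assumed about the recursion or the starting graph. The averaging is necessary: we construct a recursive sequence of bounded degree whose measures oscillate. These results address the equidistribution questions of Hlushchanka and Peters.

The existence of the limit follows from a general theorem on a polynomial map, a polynomial curve and a hypersurface, in any dimension, defined over the algebraic numbers. Its only hypothesis concerns the growth of degrees. The proof combines Wronskians, valuations of linear growth, Okounkov bodies and recurrence.
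\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
The \emph{independence polynomial} of a finite graph $G$ is $Z_G(\lambda)=\sum_I\lambda^{\#I}$, summed over the independent vertex sets $I$. It is the partition function of the hard-core model. For a nonzero polynomial $q$, write $[q]$ for the sum of the Dirac masses at its zeros, counted with multiplicity. Given a sequence of graphs $(G_n)_{n\ge0}$, we study the probability measures
\[
\nu_n=\frac{[Z_{G_n}]}{\deg Z_{G_n}}.
\]

Hlushchanka and Peters \cite{HP26} consider sequences $G_n=\RR^n(G_0)$ generated by a \emph{graph recursion operator} $\RR$. Such an operator acts on multigraphs with $k$ marked vertices, labeled $1,\dots,k$. It is specified by an integer $m\ge2$, a partition of $\{1,\dots,m\}$ for each label, and an injective map $\Phi$ that assigns to each label a block of one of these partitions. To form $\RR(G)$, take $m$ copies of $G$. For each label $j$ and each block of its partition, identify the vertices labeled $j$ in the copies belonging to that block. The vertex arising from the block $\Phi(j)$ receives the new label $j$. In a more general version \cite{HP24}, the vertices of each block are instead attached to a fixed rooted \emph{connecting graph}. Sierpi\'nski gasket graphs, diamond lattices, Hanoi graphs and regular rooted trees arise in this way.

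An operator without connecting graphs is \emph{non-degenerate} if it keeps the vertex degrees bounded, and \emph{expanding} if it drives the marked vertices apart. Under these two assumptions, it is shown in \cite{HP26} that the zeros stay away from the positive axis. The main dynamical problem left open there is the convergence of the measures $\nu_n$, for arbitrary $\RR$ and $G_0$ \cite[Question~1]{HP26}. The following notion turns out to be the appropriate one.

\begin{definition}
A sequence $(a_n)_{n\ge0}$ in a metric space is \emph{almost periodic} if, for every $\eps>0$, the set of $\tau\ge0$ with $\sup_n\dist(a_{n+\tau},a_n)\le\eps$ is infinite and has bounded gaps. A sequence converges \emph{in density} if it converges after a set of indices of density zero is removed. A relatively compact sequence $(x_n)$ is \emph{essentially almost periodic} if $\dist(x_n,a_n)\to0$ in density for some almost periodic sequence $(a_n)$.
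\end{definition}

Measures on $\C$ always carry the weak topology, which is metrizable.

\begin{theorem}\label{thm:graphs}
Let $\RR$ be any graph recursion operator, with or without connecting graphs, and let $G_0$ be any starting graph. Then $(\nu_n)$ is essentially almost periodic. In particular, the weak limit
\[
\mu=\lim_{n\to\infty}\frac{\nu_0+\dots+\nu_{n-1}}{n}
\]
exists and is a probability measure on $\C$.
\end{theorem}

The sequence $(\nu_n)$ itself need not converge, even in density.

\begin{theorem}\label{thm:oscillation}
There are a non-degenerate graph recursion operator without connecting graphs, and a starting graph, such that $(\nu_{2n})$ and $(\nu_{2n+1})$ have no common limit point.
\end{theorem}

\subsection{Dynamical setting and results}
Theorem~\ref{thm:graphs} is a special case of a statement about polynomial maps.

\begin{theorem}\label{thm:main}
Let $X\subset\C^N$ be an algebraic set, let $f\colon X\to X$ and $\gamma\colon\C\to X$ be polynomial maps, and let $\Sigma$ be a polynomial, all defined over $\Qb$. Put $Z_n=\Sigma\circ f^n\circ\gamma$. Suppose that for some $\delta>1$ and $C>0$:
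\begin{enumerate}[label={\normalfont(\roman*)}]
\item each $f^n$ is the restriction to $X$ of a polynomial map of degree at most $C\delta^n$;
\item $\deg Z_n\ge\delta^n/C$ for all large $n$.
\end{enumerate}
Then the sequence $[Z_n]/\deg Z_n$ is essentially almost periodic, and its averages converge to a probability measure on $\C$.
\end{theorem}

Condition (i) always holds with $\delta=\deg f$ when $\deg f\geq 2$. Condition (ii) says that the number of zeros grows as fast as (i) permits. The examples in Section~\ref{subsec:sharp} show the limits of any such statement:
\begin{itemize}
\item almost periodicity cannot be replaced by periodicity;
\item the averages can diverge if one coefficient is transcendental;
\item removing the exceptional set of density zero would prove the dynamical Mordell--Lang conjecture for all polynomial maps over $\Qb$.
\end{itemize}

We next specialize to the setting of \cite[Question~2]{HP26}, which concerns a family of rational self-maps of $\PP^N$, a marked point and a hypersurface. Fix a number field $K\subset\C$. Let $F_\lambda$ be a homogeneous polynomial self-map of $\C^{N+1}$ of degree $m\ge2$, let $\varphi(\lambda)$ be a vector in $\C^{N+1}$, and let $\Sigma$ be a form of degree $e\geq 1$, all with coefficients in $K[\lambda]$. Set
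\begin{equation}\label{eq:family}
\varphi_n(\lambda)=F_\lambda^n(\varphi(\lambda)),\qquad Z_n=\Sigma(\varphi_n).
\end{equation}

\begin{corollary}\label{cor:family}
If $\liminf m^{-n}\deg Z_n>0$, then $[Z_n]/\deg Z_n$ is essentially almost periodic, and its averages converge. The same statement holds if $Z_n$ is defined after removing the common factor of the coordinates of $\varphi_n$.
\end{corollary}

The maps may have indeterminacy points and need not be dominant, and no hypersurface is excluded. If certain hypersurfaces are excluded, the limit can be identified. Regard $F$ as a rational self-map of $\PP^N$ over the field $K(\lambda)$. Call an irreducible subvariety $W$ over this field \emph{exceptional} if, for some $p\ge1$, the coordinates of $F^p$ do not all vanish on $W$, the map $F^p$ sends $W$ dominantly to itself, and its multiplicity along $W$ is at least $m^p$. Here the multiplicity is the possibly infinite length of $\OO_W/(F^{p*}\mm_W)\OO_W$, where $(\OO_W,\mm_W)$ is the local ring of $\PP^N$ along $W$. For a map of degree $m$ on $\PP^1$, these are the usual exceptional points.

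\begin{theorem}\label{thm:brolin}
In the setting \eqref{eq:family}, suppose that $\liminf m^{-n}\deg Z_n>0$ and that $\{\Sigma=0\}$ contains no exceptional subvariety. Then $[Z_n]/\deg Z_n$ converges in density to the normalized Laplacian of the escape rate $g=\lim m^{-n}\log\|\varphi_n\|$.
\end{theorem}

The idea behind Theorem~\ref{thm:main} is as follows. Along a subsequence of times $n_j$, the exponential growth rates of all polynomials at the points $f^{n_j}(\gamma(\lambda))$ define a valuation. We show that this valuation has linear growth for almost every $\lambda$. We then show that convergence to such a valuation forces upper bounds that are uniform over polynomials of \emph{all} degrees. Applied to the polynomials $\Sigma\circ f^\ell$, these bounds control the whole future of the orbit from one side. Recurrence turns this one-sided control into almost periodicity.

\subsection{Motivation from statistical physics}
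In the theory of Yang and Lee \cite{YL}, the free energy is viewed as the logarithmic potential of a limiting distribution of zeros. Theorem~\ref{thm:graphs} provides this distribution for all recursive graphs.

\begin{corollary}\label{cor:energy}
In Theorem~\ref{thm:graphs}, suppose that $\#V(G_n)\to\infty$. Let $\rho=\lim(\log Z_{G_n})/\#V(G_n)$ and $\iota=\lim(\deg Z_{G_n})/\#V(G_n)$. Then
\[
\rho(\lambda)-\rho(1)=\iota\int\log\Big|\frac{\lambda-\zeta}{1-\zeta}\Big|\,d\mu(\zeta)\qquad\text{for all }\lambda>0.
\]
\end{corollary}

The hard-core model plays no special role. Conditioning on the spins of the marked vertices gives a system \eqref{eq:family} for the Ising and Potts models, with one free parameter and the others algebraic. Conditioning on the induced partition of the marked vertices in the random-cluster expansion does the same for the chromatic polynomial. Corollary~\ref{cor:family} applies to each of these whenever the degrees are comparable to $m^n$.

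\subsection{Related results}
\subsubsection{Equidistribution.}
Limits of zeros for linear recurrences, and thus for strips, go back to Beraha, Kahane and Weiss \cite{BKW}. For families of maps of $\PP^1$, equidistribution in parameter space was proved by Dujardin and Favre \cite{DF}, Okuyama \cite{Ok}, and Chio and Roeder \cite{CR}. The last paper is the closest to ours. It treats arbitrary marked points and targets that are not persistently exceptional, over $\Qb$, and deduces that the chromatic zeros equidistribute for hierarchical lattices with a $2$-connected generating graph. In this one-dimensional setting the full sequence converges.

In higher dimensions, value distribution theory handles hypersurfaces outside a small exceptional family; see \cite{DS} and \cite[Theorem~1.6]{Du}. This does not cover a prescribed hypersurface, which is what a partition function requires. Pullbacks of prescribed curves in two-dimensional phase space are studied in \cite{FJ,BLR}. However, convergence of currents does not imply convergence of their slices along a given curve.

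Exceptional sets of density zero also occur in the weak form of the dynamical Mordell--Lang conjecture \cite{BGT,Gi} and in Matsuzawa's work on the dynamical Lang--Siegel problem \cite{Ma}. Theorem~\ref{thm:brolin} is a parameter space analogue of the latter, and its proof uses recurrence in the Zariski topology as in \cite{Gi}.

\subsubsection{Methods.}
The passage from sequences of points to valuations follows Morgan and Shalen \cite{MS}. Valuations of linear growth come from \cite{BKMS}, and Okounkov bodies of filtrations from \cite{BC}. Lemma~\ref{lem:approx} is closely related to continuity results of Boucksom and Jonsson \cite{BJ}; we prove the form we need. Our use of Wronskians is modeled on Cartan's second main theorem \cite{Ca}. The Baire category argument in Section~\ref{sec:ap} is in the spirit of Glasner and Weiss \cite{GW}. The example for Theorem~\ref{thm:oscillation} uses a version of the gadget of Cai, F\"urer and Immerman \cite{CFI}.

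\subsection{Open questions}
We do not characterize the recursions for which the full sequence $(\nu_n)$ converges. Two questions seem natural.

\begin{question}
Is the almost periodic sequence in Theorem~\ref{thm:graphs} always periodic?
\end{question}

\begin{question}
Does $(\nu_n)$ converge when $\RR$ is non-degenerate and expanding? The operator in Theorem~\ref{thm:oscillation} is not expanding.
\end{question}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains preliminaries. The uniform upper bound is proved in Section~\ref{sec:val} and applied to orbits in Section~\ref{sec:orbit}. Section~\ref{sec:ap} deduces almost periodicity of the potentials. The equidistribution results follow in Section~\ref{sec:equi}, and the counterexamples are in Section~\ref{sec:examples}.

\section{Notation, conventions, and preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:ap}, the data $X,f,\gamma,\Sigma,\delta$ are as in Theorem~\ref{thm:main} and are defined over a number field $K\subset\C$. We write $K[x]=K[x_1,\dots,x_N]$ and $\gamma_n=f^n\circ\gamma$. Replacing $\gamma$ by some $\gamma_n$, we assume that no $Z_n$ is constant. The letter $C$ denotes constants that may change from line to line.

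\subsection{Almost periodic sequences}\label{subsec:ap}
We use the following classical facts. The shifts of a relatively compact almost periodic sequence have compact closure in the uniform metric. This closure is the \emph{hull}, and the shift is a bijective isometry of it. In a Banach space, the averages of all elements of the hull converge to a common limit.

Suppose that $\dist(x_n,a_n)\to0$ in density, with $(a_n)$ almost periodic. Each value $a_n$ recurs, up to any given error, on a set of positive lower density, so it is a limit point of $(x_n)$. Hence essential almost periodicity is preserved by any map that is continuous on the closure of $\{x_n\}$. The averages of an essentially almost periodic sequence in a Banach space converge.

\subsection{Potentials}
Let $d\omega=\pi^{-1}(1+|\lambda|^2)^{-2}\,dA$ be the spherical probability measure on $\C$. We write $L^1=L^1(\omega)$, with norm $\|\cdot\|_1$. The functions
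\[
\kappa_\zeta(\lambda)=\log|\lambda-\zeta|-\tfrac12\log(1+|\zeta|^2)
\]
have mean zero, and $\zeta\mapsto\kappa_\zeta$ is a bounded continuous map into $L^1$. Let $\KK_A$ be the set of subharmonic functions
\[
u=c+\int\kappa_\zeta\,d\sigma(\zeta),\qquad |c|\le A,\quad\sigma\ge0,\quad\int\big(1+\log(1+|\zeta|^2)\big)\,d\sigma\le A.
\]
These measures $\sigma$ form a weakly compact set, and $(c,\sigma)\mapsto u$ is continuous and injective. Thus $\KK_A$ is compact in $L^1$, and $\sigma=\Delta u/2\pi$ depends continuously on $u\in\KK_A$.

The sub-mean value property has two standard consequences. If $u_j\to u$ in $\KK_A$, then
\begin{equation}\label{eq:usc}
\limsup_j u_j(\lambda)\le u(\lambda)\qquad\text{for every }\lambda\in\C.
\end{equation}
Also, a continuous upper bound for $u$ that holds almost everywhere on an open set holds everywhere on that set.

\subsection{Heights}
Let $Q$ be a polynomial over $K$, and let $\wp$ be a place of $K$ of local degree $n_\wp$. Let $\|Q\|_\wp$ be the sum of the absolute values of the coefficients if $\wp$ is archimedean, and their maximum otherwise. For the given embedding $K\subset\C$ we write $\|Q\|$. Put
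\[
h(Q)=\sum_\wp n_\wp\log^+\|Q\|_\wp,\qquad\size(Q)=h(Q)+\deg Q.
\]
By the product formula, every nonzero coefficient $a$ of $Q$ satisfies
\begin{equation}\label{eq:liouville}
\big|\log|a|\big|\le h(Q).
\end{equation}
If $0\ne q\in K[\lambda]$ has leading coefficient $a$, then
\[
\log|a|+\tfrac12\int\log(1+|\zeta|^2)\,d[q]=\int\log|q|\,d\omega\le\int\log^+|q|\,d\omega\le\size(q).
\]
Together with \eqref{eq:liouville}, this gives
\begin{equation}\label{eq:size}
\big\|\log|q|\big\|_1\le3\size(q),\qquad\log|q|\in\KK_{5\size(q)}.
\end{equation}

\begin{lemma}\label{lem:growth}
There is a constant $C$ with the following property. For every $P\in K[x]$ and $n\ge0$, some $P^{[n]}\in K[x]$ agrees with $P\circ f^n$ on $X$, and both $P^{[n]}$ and $P\circ\gamma_n$ have size at most $h(P)+C\delta^n\deg P$.
\end{lemma}

\begin{proof}
Fix a monic Gr\"obner basis of the ideal of $X$ for the graded lexicographic order. The normal form $\NF(Q)$ has the least degree among the polynomials that agree with $Q$ on $X$. Give $x_i$ the weight $M^N+M^{N-i}$, with $M$ large. Then the leading monomial of each basis element has strictly larger weight than its other monomials. Induction on the weight of a monomial gives $\|\NF(Q)\|_\wp\le A_\wp^{\deg Q}\|Q\|_\wp$, where $A_\wp\ge1$ and $A_\wp=1$ for almost all $\wp$. Composition with $f$ or $\gamma$ obeys a bound of the same kind. Hence
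\[
h(\NF(Q\circ f))\le h(Q)+C\deg Q,\qquad\size(Q\circ\gamma)\le h(Q)+C\deg Q.
\]
Let $P^{[n]}=\NF(P\circ f^n)$, so that $P^{[n+1]}=\NF(P^{[n]}\circ f)$. By (i), $\deg P^{[n]}\le C\delta^n\deg P$. Summing a geometric series bounds $h(P^{[n]})$. Finally, $P\circ\gamma_n=P^{[n]}\circ\gamma$.
\end{proof}

In particular, all the potentials
\[
u_n=\delta^{-n}\log|Z_n|
\]
lie in one compact set $\KK=\KK_A$.

\section{Valuations of linear growth}\label{sec:val}

This section involves no dynamics. Let $Y\subset\mathbb A^N_K$ be an irreducible variety with a smooth $K$-rational point, and let $B$ be its coordinate ring. Let $B_d\subset B$ be the image of the polynomials of degree at most $d$. For $P\in B$, let $\deg P$ be the least $d$ with $P\in B_d$.

A \emph{valuation} is a map $v\colon B\setminus\{0\}\to\R$ that vanishes on $K^*$ and satisfies $v(PQ)=v(P)+v(Q)$ and $v(P+Q)\ge\min\{v(P),v(Q)\}$, where $v(0)=\infty$. It extends to the function field of $Y$. A bound $v(P)\ge-C\deg P$ always holds. We say that $v$ has \emph{linear growth} if also $v(P)\le C\deg P$ for all $P\ne0$. Our goal is the following uniformity statement.

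\begin{prop}\label{prop:uniform}
Let $v$ have linear growth. Suppose that $z_j\in Y(\C)$ and $T_j\to\infty$ satisfy
\begin{equation}\label{eq:conv}
T_j^{-1}\log|P(z_j)|\to-v(P)\qquad\text{for every }P\in B\setminus\{0\}.
\end{equation}
Then for every $\eps>0$ there is $j_0$ such that
\[
\log|Q(z_j)|\le\log\|Q\|+T_j\big(-v(Q)+\eps\deg Q\big)
\]
for all $j\ge j_0$ and all $Q\in K[x]$ that do not vanish identically on $Y$.
\end{prop}

\subsection{Approximation from below}
We use the following theorem \cite[Proposition~2.1]{LM}. Let $\Gamma\subset\Z_{\ge0}\times\Z_{\ge0}^r$ be a semigroup that generates $\Z^{r+1}$ as a group. Suppose that its slices $\Gamma_d$ satisfy $\Gamma_0=\{0\}$ and $\Gamma_d\subset[0,Cd]^r$. Then $\#\Gamma_d/d^r$ tends to the volume of the closed convex hull of $\bigcup_{d\ge1}\Gamma_d/d$.

\begin{lemma}\label{lem:approx}
Let $v$ have linear growth and let $\eps>0$. There is $d_0\ge1$ such that every valuation $w$ with $w\le v$ on $B$ and $w=v$ on $B_{d_0}$ satisfies
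\[
w(P)\ge v(P)-\eps\deg P\qquad\text{for all }P\in B\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
Let $s=\dim Y$. If $s=0$, then $B=K$, so assume $s\ge1$. Choose local parameters $y_1,\dots,y_s\in B_1$ at a smooth rational point. Let $\ini P\in\Z_{\ge0}^s$ be the lowest exponent of the power series of $P$, in the graded lexicographic order. Then $\ini(PQ)=\ini P+\ini Q$, and a subspace of dimension $r$ realizes exactly $r$ exponents. By B\'ezout's theorem, $|\ini P|\le\deg Y\cdot\deg P$.

Fix an integer $A$ with $|v(P)|\le(A-1)\deg P$ for all $P\ne0$. The same bound holds for every $w$ as in the statement, since $w\le v$ and $w=v$ on $B_1$. Consider the semigroup
\[
\Gamma(w)=\{(d,\ini P,t)\in\Z_{\ge0}^{s+2}:\ P\in B_d\setminus\{0\},\ t\le w(P)+Ad\}.
\]
It contains $(1,0,0)$, $(1,0,1)$ and all $(1,\ini y_i,0)$, so the theorem above applies. If $\Delta(w)$ denotes the associated convex body, then $\#\Gamma(w)_d/d^{s+1}\to\vol\Delta(w)$. The body $\Delta(w)$ contains the convex hull of $\bigcup_{1\le d\le d_0}\Gamma(v)_d/d$. We can therefore choose $d_0$, independently of $w$, so that
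\begin{equation}\label{eq:vol}
\vol\Delta(v)-\vol\Delta(w)\le\frac{\eps}{2^{s+1}s!}.
\end{equation}

Suppose that $\eta=v(P)-w(P)>0$. Let $d=a\deg P$ with $a$ large, and let $V=P^aB_d\subset B_{2d}$. Then $v\ge w+a\eta$ on $V$, and $\dim V\ge d^s/s!$. Put $E_w^t=\{Q\in B_{2d}:w(Q)\ge t-2Ad\}$. We have $\#\Gamma(w)_{2d}=\sum_{t\ge0}\dim E_w^t$ and $E_w^t\subset E_v^t$. Hence
\[
\#\Gamma(v)_{2d}-\#\Gamma(w)_{2d}\ge\sum_{t\ge0}\big(\dim(E_v^t\cap V)-\dim(E_w^t\cap V)\big)\ge(a\eta-1)\dim V.
\]
For the last inequality, take a basis of $V$ adapted to the flag $(E_w^t\cap V)_t$. Each basis vector lies in at least $a\eta-1$ more of the spaces $E_v^t$ than of the spaces $E_w^t$. Divide by $(2d)^{s+1}$, let $a\to\infty$, and compare with \eqref{eq:vol}. This gives $\eta\le\eps\deg P$.
\end{proof}

\subsection{The uniform upper bound}
We replace $v$ by a valuation that is monomial in suitable coordinates. For such a valuation the bound follows from Cauchy's estimates.

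\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Let $0<\eps<1$ and take $d_0$ from Lemma~\ref{lem:approx}. Choose a basis $(P_i)$ of $B_{d_0}$ adapted to the flag of subspaces $\{v\ge t\}$. By Hironaka's theorem, there are a smooth projective $K$-variety $Y'$, a birational morphism from $Y'$ to the closure of $Y$ in $\PP^N$, and a simple normal crossing divisor $E\subset Y'$ containing the zeros and poles of all the $P_i$.

Let $\xi\in Y'$ be the center of $v$, that is, the unique scheme point such that $v\ge0$ on $\OO_\xi$ and $v>0$ on its maximal ideal. Let $E_1,\dots,E_r$ be the components of $E$ through $\xi$, and let $a_i>0$ be the value of $v$ on a local equation of $E_i$. Let $w$ be the monomial valuation with weights $a=(a_1,\dots,a_r)$ along the component of $\bigcap E_i$ through $\xi$; see \cite[Section~3.1]{JM}. If $r=0$, then $w$ is trivial. For every point $q$ in the closure of $\xi$, with local equations $y_i$ of $E_i$ at $q$,
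\begin{equation}\label{eq:monomial}
\{g\in\OO_q:w(g)\ge t\}=(y^\beta:a\cdot\beta\ge t).
\end{equation}
Indeed, after localization at the prime $(y_1,\dots,y_r)$ this is the definition of $w$. For $t>0$ the ideal on the right is primary to that prime, because the $y_i$ are part of a regular system of parameters.

Taking $q=\xi$ shows that $w\le v$ on $\OO_\xi$. Moreover, $w=v$ on units of $\OO_\xi$ times Laurent monomials in $y$, and in particular on each $P_i$. The $P_i$ generate $B$, so every element of $B$ is an element of $\OO_\xi$ divided by a monomial. Thus $w\le v$ on $B$. Since the basis is adapted to $v$, we get $w=v$ on $B_{d_0}$. Lemma~\ref{lem:approx} now gives
\begin{equation}\label{eq:wv}
w(Q)\ge v(Q)-\eps\deg Q.
\end{equation}

By \eqref{eq:conv}, the points $z_j$ eventually leave each proper $K$-subvariety of $Y$. We may thus regard them as points of $Y'(\C)$, and \eqref{eq:conv} holds for all nonzero rational functions over $K$. By compactness, it suffices to prove the estimate along subsequences for which $z_j$ converges to a point $z\in Y'(\C)$. Let $q\in Y'$ be the scheme point under $z$. Every $g\in\OO_q$ is bounded near $z$, so $v(g)\ge0$. Hence $q$ lies in the closure of $\xi$, and \eqref{eq:monomial} applies.

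Put $x_0=1$, and choose $l$ such that all $x_i/x_l$ belong to $\OO_q$. Complete $y_1,\dots,y_r$ to holomorphic coordinates on a small polydisc of radius $R$ centered at $z$, on which all $x_i/x_l$ are holomorphic and bounded. Let $Q\in K[x]$ have degree $D\ge1$; constants need no proof. The function $g=Q/x_l^D\in\OO_q$ is bounded by $C^D\|Q\|$ on the polydisc. By \eqref{eq:monomial}, its expansion in $y$ contains only monomials $y^\beta$ with $a\cdot\beta\ge w(g)$. For large $j$, independently of $Q$,
\[
|y_i(z_j)|\le\tfrac12R\,e^{-(1-\eps)a_iT_j},\qquad\log|x_l(z_j)|\le T_j(-v(x_l)+\eps).
\]
Cauchy's estimates therefore give
\[
|g(z_j)|\le2^rC^D\|Q\|\,e^{-(1-\eps)T_jw(g)}.
\]
Here $w(g)=w(Q)-Dv(x_l)\le C_1D$, where $C_1$ depends only on $v$. Using \eqref{eq:wv} and $T_j\to\infty$, we conclude that for large $j$, independently of $Q$,
\[
\log|Q(z_j)|\le\log\|Q\|+T_j\big(-v(Q)+(C_1+3)\eps D\big).
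\]
Since $\eps$ was arbitrary, the proposition follows.
\end{proof}

\section{Limit valuations of the orbit}\label{sec:orbit}

In this section we attach valuations to sequences of times, prove that they have linear growth, and deduce a one-sided stability property of the potentials $u_n$.

\subsection{Construction}\label{subsec:construction}
Let $n_j\to\infty$. The ring $K[x]$ is countable. By Lemma~\ref{lem:growth}, \eqref{eq:size} and a diagonal argument, we can pass to a strictly increasing subsequence with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each $P\in K[x]$, either $P\circ\gamma_{n_j}=0$ for all large $j$, or $P\circ\gamma_{n_j}\ne0$ for all large $j$. The polynomials of the first kind form a prime ideal $\pp$.
\item For each $P\notin\pp$, the functions $\delta^{-n_j}\log|P\circ\gamma_{n_j}|$ converge in $L^1$ and almost everywhere. We denote the limit by $\lambda\mapsto-v_\lambda(P)$.
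\item For each $d$, the space $V_j(d)=\{P\circ\gamma_{n_j}:\deg P\le d\}\subset K[\lambda]$ has the same dimension $r(d)$ for all large $j$.
\end{enumerate}
Let $Y$ be the variety with coordinate ring $B=K[x]/\pp$. Since $\pp$ is finitely generated, $\gamma_{n_j}(\C)\subset Y(\C)$ for large $j$. Choose $P\notin\pp$ vanishing on the singular locus of $Y$. For large $j$ there is $a\in\Q$ with $P(\gamma_{n_j}(a))\ne0$, so $Y$ has a smooth $K$-rational point. For almost every $\lambda$, the map $v_\lambda$ is a valuation on $B$.

\subsection{Linear growth}
By \eqref{eq:size}, the integral of $|v_\lambda(P)|$ is at most $C\deg P$ for each $P$. We need a bound at a fixed $\lambda$ for all $P$ at once. The point is that if $P$ is small, then so are its multiples, and they make a Wronskian small that does not depend on $P$.

\begin{lemma}\label{lem:linear}
For almost every $\lambda$, the valuation $v_\lambda$ has linear growth.
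\end{lemma}

\begin{proof}
Since $1\le r(d)\le(d+1)^N$, there are infinitely many $d$ with $r(2d)\le2^{N+1}r(d)$. Fix such a $d$, and put $r=r(2d)$ and $r'=r(d)$. Below, $C$ is independent of $d$, $P$ and $\lambda$, while the constants in $O(\cdot)$ may depend on them.

The Wronskians of the bases of $V_j(2d)$ are nonzero and proportional. Let $W_j$ be the monic polynomial proportional to them.

Let $P\notin\pp$ have degree at most $d$. For each large $j$, choose monomials $M_1,\dots,M_{r'}$ of degree at most $d$ and $M_{r'+1},\dots,M_r$ of degree at most $2d$ such that the polynomials
\[
q_i=(PM_i)\circ\gamma_{n_j}\quad(i\le r'),\qquad q_i=M_i\circ\gamma_{n_j}\quad(i>r')
\]
form a basis of $V_j(2d)$. Write their Wronskian as $c_jW_j$ with $c_j\in K^*$. Differentiation does not increase non-archimedean norms, and it multiplies archimedean norms by at most the degree. Lemma~\ref{lem:growth} thus gives $\size(c_jW_j)\le Crd\delta^{n_j}+O(n_j)$. By \eqref{eq:liouville} and \eqref{eq:size},
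\begin{equation}\label{eq:wr}
\big|\log|c_j|\big|+\big\|\log|W_j|\big\|_1\le Crd\delta^{n_j}+O(n_j).
\end{equation}
By Fatou's lemma, the function
\[
\psi_d=\liminf_j\frac{\big|\log|W_j|\big|}{rd\delta^{n_j}},
\]
which does not depend on $P$, satisfies $\int\psi_d\,d\omega\le C$.

Let $S_j(\lambda)=1+\sum_\zeta|\lambda-\zeta|^{-1}$, summed over the zeros of $q_1\cdots q_r$ with multiplicity. The $t$-th derivative of $q_i$ is bounded by $S_j^t|q_i|$. Hence
\[
|c_jW_j|\le r!\,S_j^{r^2}\,|q_1\cdots q_r|.
\]
Since $\int S_j\,d\omega=O(\delta^{n_j})$, the Borel--Cantelli lemma gives $\log S_j(\lambda)=O(n_j)$ for almost every $\lambda$. Also, $\log|M_i(\gamma_{n_j}(\lambda))|\le Cd\delta^{n_j}(1+\log^+|\lambda|)$. Together with \eqref{eq:wr}, these bounds give
\[
r'\log|P(\gamma_{n_j}(\lambda))|\ge\log|W_j(\lambda)|-Crd\delta^{n_j}(1+\log^+|\lambda|)-O(n_j).
\]
Dividing by $r'\delta^{n_j}$ and letting $j\to\infty$, we obtain
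\begin{equation}\label{eq:lin}
v_\lambda(P)\le2^{N+1}d\,\big(\psi_d(\lambda)+C(1+\log^+|\lambda|)\big).
\end{equation}
Outside a single null set, this holds for all the chosen $d$ and all $P\notin\pp$ of degree at most $d$.

By Fatou's lemma again, $\psi=\liminf_d\psi_d$ is finite almost everywhere. Given a nonconstant $P\notin\pp$, apply \eqref{eq:lin} to $P^{\lfloor d/\deg P\rfloor}$ and let $d\to\infty$. This gives
\[
v_\lambda(P)\le2^{N+1}\big(\psi(\lambda)+C(1+\log^+|\lambda|)\big)\deg P.\qedhere
\]
\end{proof}

\subsection{One-sided stability}

\begin{prop}\label{prop:stable}
Suppose that $n_j\to\infty$ and that $u_{n_j+\ell}\to c_\ell$ in $L^1$ for each fixed $\ell\ge0$. Then
\[
\sup_{\ell\ge0}\big\|(u_{n_j+\ell}-c_\ell)^+\big\|_1\to0\qquad\text{as }j\to\infty.
\]
\end{prop}

\begin{proof}
Every subsequence of $(n_j)$ has a further subsequence as in Section~\ref{subsec:construction}, so we may assume (a)--(c). Let $Q_\ell=\Sigma^{[\ell]}$. Then $Z_{n+\ell}=Q_\ell\circ\gamma_n$. Hence $Q_\ell\notin\pp$, and $c_\ell(\lambda)=-\delta^{-\ell}v_\lambda(Q_\ell)$ almost everywhere. Both $\deg Q_\ell$ and $\log\|Q_\ell\|$ are at most $C\delta^\ell$.

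By Lemma~\ref{lem:linear}, for almost every $\lambda$ we can apply Proposition~\ref{prop:uniform} to $v_\lambda$, with $z_j=\gamma_{n_j}(\lambda)$ and $T_j=\delta^{n_j}$. For $j\ge j_0(\lambda,\eps)$ and all $\ell$ it gives
\[
u_{n_j+\ell}(\lambda)\le c_\ell(\lambda)+C\eps+C\delta^{-n_j}.
\]
Thus $\sup_\ell(u_{n_j+\ell}-c_\ell)^+\to0$ almost everywhere, and hence in measure. All the functions $u_n$ and $c_\ell$ lie in the compact set $\KK$, which is uniformly integrable. The claim follows.
\end{proof}

\section{Almost periodicity}\label{sec:ap}

The next result uses only Proposition~\ref{prop:stable} and the compactness of $\KK$.

\begin{theorem}\label{thm:potentials}
There is an almost periodic sequence $(a_n)$ in $\KK$ such that
\[
\|(u_n-a_n)^+\|_1\to0,\qquad\text{and}\qquad\|u_n-a_n\|_1\to0\ \text{ in density}.
\]
\end{theorem}

\begin{proof}
Let $S$ be the shift on the compact space of sequences in $\KK$, with a metric $\dist$ for the product topology. Put $u=(u_n)$, and let $\Omega$ be the set of limit points of $S^nu$ as $n\to\infty$. For two sequences $b,c$, define
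\[
D(b,c)=\sup_\ell\|(b_\ell-c_\ell)^+\|_1.
\]
This function is lower semicontinuous. By Proposition~\ref{prop:stable}, for each $c\in\Omega$ and $\eps>0$ there is $\eta>0$ such that $D(S^nu,c)\le\eps$ whenever $n>1/\eta$ and $\dist(S^nu,c)<\eta$. Passing to limits, we get
\begin{equation}\label{eq:semi}
D(b,c)\le\eps\qquad\text{for all }b\in\Omega\text{ with }\dist(b,c)<\eta.
\end{equation}

\smallskip\noindent\emph{Step 1. The support $M$ of any ergodic invariant probability measure $\pi$ on $\Omega$ consists of almost periodic sequences.}

Fix $\eps>0$. The sets
\[
M_i=\{c\in M:\ D(b,c)\le\eps\text{ for all }b\in M\text{ with }\dist(b,c)<1/i\}
\]
are closed by lower semicontinuity, and they cover $M$ by \eqref{eq:semi}. By Baire's theorem, some $M_i$ contains a nonempty relatively open set $O\subset M$ of diameter less than $1/i$. For $b,c\in O$, both $D(b,c)$ and $D(c,b)$ are at most $\eps$. Thus $\sup_\ell\|b_\ell-c_\ell\|_1\le2\eps$.

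By Khintchine's recurrence theorem, the set of $\tau$ with $\pi(O\cap S^{-\tau}O)>0$ is infinite and has bounded gaps. For each such $\tau$, ergodicity provides a point $c\in O\cap S^{-\tau}O$ whose orbit is dense in $M$. It satisfies $\sup_\ell\|c_{\ell+\tau}-c_\ell\|_1\le2\eps$. This condition is closed and is preserved by $S$, so it holds on all of $M$.

\smallskip\noindent\emph{Step 2. If $c\in\Omega$ is almost periodic, then $\|(u_n-a_n)^+\|_1\to0$ for some $a$ in the hull of $c$.}

Choose $n_j\to\infty$ with $S^{n_j}u\to c$. Let $a^{(j)}$ be the element of the hull with $S^{n_j}a^{(j)}=c$. By Proposition~\ref{prop:stable}, $\sup_{n\ge n_j}\|(u_n-a_n^{(j)})^+\|_1\to0$. Any uniform limit point $a$ of the sequences $a^{(j)}$ has the required property.

\smallskip\noindent\emph{Step 3. Comparison of means.}

Write $I(g)=\int g\,d\omega$. For an invariant probability measure $\pi$ on $\Omega$, let $\theta(\pi)=\int I(c_0)\,d\pi(c)$. Suppose that $\pi$ is ergodic. By Birkhoff's theorem and Step 1, there is an almost periodic $c\in\Omega$ such that $I(c_n)$ has mean $\theta(\pi)$. Take $a$ from Step 2.

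If $b=\lim S^{n_j}u\in\Omega$, then $b_\ell\le a'_\ell$ for all $\ell$, where $a'$ is any limit point of $S^{n_j}a$ in the hull of $c$. So the upper limit of the averages of $I(b_\ell)$ is at most $\theta(\pi)$. Choosing $b$ typical for a second ergodic measure $\pi'$ gives $\theta(\pi')\le\theta(\pi)$. By symmetry and the ergodic decomposition, $\theta$ has the same value on all invariant measures.

Every limit of the empirical measures of the orbit of $u$ is an invariant measure on $\Omega$. Therefore the averages of $I(u_n)$ converge to this common value, as do those of $I(a_n)$. Finally,
\[
\|u_n-a_n\|_1=2\|(u_n-a_n)^+\|_1+I(a_n)-I(u_n).
\]
The averages of the right side tend to zero, so the left side tends to zero in density.
\end{proof}

\section{Equidistribution of zeros}\label{sec:equi}

\subsection{Polynomial maps and families}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The measure $\Delta u_n/2\pi=\delta^{-n}[Z_n]$ has mass bounded below, by (ii). The map that sends $u$ to its normalized Laplacian is therefore continuous on the closure of $\{u_n\}$. By Theorem~\ref{thm:potentials} and Section~\ref{subsec:ap}, the measures $[Z_n]/\deg Z_n$ form an essentially almost periodic sequence. Their integrals against any bounded continuous function have convergent averages. Since the measures are tight, the limit is a probability measure on $\C$.
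\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
Let $f(\lambda,x)=(\lambda,F_\lambda(x))$ and $\gamma(\lambda)=(\lambda,\varphi(\lambda))$. The map $F_\lambda^n$ has degree at most $m^n$ in $x$ and at most $C(1+m+\dots+m^{n-1})$ in $\lambda$. So Theorem~\ref{thm:main} applies with $\delta=m$.

Let $p_n$ be the greatest common divisor of the coordinates of $\varphi_n$. Since $p_n^m$ divides $p_{n+1}$, the measures $\sigma_n=m^{-n}[p_n]$ increase. They have bounded mass, so they converge in total variation. Removing the common factor replaces $u_n$, up to a constant, by $u_n-e\int\kappa_\zeta\,d\sigma_n\in\KK$. This sequence differs from $(u_n)$ by a convergent one, so it is essentially almost periodic. We conclude as before.
\end{proof}

\subsection{Recursive graphs}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
If all vertices of all the graphs $G_n$ are marked, then the underlying labeled simple graphs form an eventually periodic sequence, and we are done. Otherwise some $G_r$ has an unmarked vertex. Its copies form an independent set in $G_n$, so $\deg Z_{G_n}\ge m^{n-r}$ for $n\ge r$.

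We use the renormalization map of \cite{HP24,HP26}. For $\mathbf x\in\{0,1\}^k$, let $\varphi(G)_{\mathbf x}=\sum_I\lambda^{\#I}$, summed over the sets $I$ of unmarked vertices that form an independent set together with the marked vertices selected by $\mathbf x$. Condition on the occupation of the identified vertices, or of the connecting graphs, in $\RR(G)$. The $m$ copies of $G$ then decouple. This gives $\varphi(\RR(G))=F_\lambda(\varphi(G))$, where $F_\lambda$ is homogeneous of degree $m$ with coefficients in $\Z[\lambda]$. Since $Z_G=\sum_{\mathbf x}\lambda^{x_1+\dots+x_k}\varphi(G)_{\mathbf x}$, Corollary~\ref{cor:family} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
The graph $G_{n+1}$ and the disjoint union of $m$ copies of $G_n$ become equal after boundedly many vertices are deleted from each. Deleting a vertex changes $\deg Z_G$ by at most $1$, and it changes $Z_G(\lambda)$ by a factor of at most $1+\lambda$ when $\lambda>0$. Hence $m^{-n}\#V(G_n)$ and $m^{-n}\deg Z_{G_n}$ converge. Their limits are positive by the previous proof. Likewise, $u_n=m^{-n}\log|Z_{G_n}|$ converges locally uniformly on $(0,\infty)$ to a continuous function $\beta$.

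Let $U\in\KK$ be a limit point of $(u_n)$, or the limit of its averages. By \eqref{eq:usc}, $U\ge\beta$ on $(0,\infty)$. The coefficients of $Z_{G_n}$ are non-negative, so $U(\lambda)\le\beta(|\lambda|)$ almost everywhere, and hence for all $\lambda\ne0$. Therefore
\begin{equation}\label{eq:axis}
U=\beta\qquad\text{on }(0,\infty).
\end{equation}
The limit of the averages is $c+t\int\kappa_\zeta\,d\mu$, where $c$ is a constant and $t=\lim m^{-n}\deg Z_{G_n}$. Subtract its values at $\lambda$ and $1$, and divide by $\lim m^{-n}\#V(G_n)$.
\end{proof}

\subsection{Non-exceptional hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm:brolin}]
We may assume that no $Z_n$ vanishes identically. The functions $g_n=m^{-n}\log\|\varphi_n\|$ are bounded in $L^1$ and satisfy $g_{n+1}\le g_n+Cm^{-n}(1+\log^+|\lambda|)$. So they converge to a limit $g$, in $L^1$ and almost everywhere. It suffices to show that $\|eg-u_n\|_1\to0$ in density.

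For a form $P$ of degree $d$ with coefficients in $K[\lambda]$, put
\[
w_n(P)=dg-m^{-n}\log|P(\varphi_n)|\in L^1.
\]
If $P(\varphi_n)=0$, let $w_n(P)$ be an isolated extra point $\infty$. By Lemma~\ref{lem:growth}, the points $w_n=(w_n(P))_P$ have compact closure in a countable product of metric spaces. The continuous map $(Sw)(P)=w(P\circ F)/m$ sends $w_n$ to $w_{n+1}$. Let $\pi$ be any limit of the empirical measures of $(w_n)$. It is $S$-invariant and is carried by limit points of $(w_n)$. We must show that $w(\Sigma)=0$ for $\pi$-almost every $w$.

Let $w$ be a limit point. For almost every $\lambda$, the map $P\mapsto w(P)(\lambda)$ takes values in $[0,\infty]$ and satisfies the valuation axioms on forms. It vanishes on $K[\lambda]\setminus\{0\}$ and on at least one coordinate $x_i$. The forms on which it is positive define a point $\xi=\xi(w,\lambda)$ of the countable scheme $\PP^N_{K(\lambda)}$. The map induces one on $\OO_\xi$, whose minimum $r(w,\lambda)$ on $\mm_\xi$ is positive, because $\mm_\xi$ is finitely generated. Since $Sw$ is also a limit point, some coordinate of $F$ has value $0$. Thus $F$ is defined at $\xi$, and $\xi(Sw,\lambda)=F(\xi)$.

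Choose jointly measurable representatives, and apply Poincar\'e's recurrence theorem to $S\times\mathrm{id}$ and $\pi\times\omega$. For almost every $(w,\lambda)$, the point $\xi$ is periodic, with least period $p$, say, and $r(S^{pn}w,\lambda)$ does not tend to zero.

Suppose that $w(\Sigma)(\lambda)>0$ for such a pair. Then $\xi\in\{\Sigma=0\}$ and $r(w,\lambda)\le w(\Sigma)(\lambda)<\infty$. By hypothesis, the multiplicity $M$ of $F^p$ at $\xi$ is less than $m^p$. Since $\mm_\xi^M\subset(F^{p*}\mm_\xi)\OO_\xi$, we have
\[
r(S^pw,\lambda)\le Mm^{-p}\,r(w,\lambda).
\]
Iterating gives $r(S^{pn}w,\lambda)\to0$, a contradiction.
\end{proof}

\section{Failure of convergence}\label{sec:examples}

\subsection{An oscillating recursion}
The graphs for Theorem~\ref{thm:oscillation} are chains of ladders. Near $\lambda=-6$, the dominant eigenvector of the transfer matrix of a ladder is antisymmetric. We insert switches into the chain so that its contribution cancels exactly in the odd generations.

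\begin{proof}[Proof of Theorem~\ref{thm:oscillation}]
\emph{The starting graph.} Let $L\ge2$. Take edges $R_i=\{t_i^0,t_i^1\}$, called rungs, for $0\le i\le L+1$. Join $t_i^a$ to $t_{i+1}^a$ for $0\le i<L$, so that $R_0,\dots,R_L$ form a ladder. Between $R_L$ and $R_{L+1}$ place a \emph{switch}: a clique on four vertices $s_{ab}$, $a,b\in\{0,1\}$, with $s_{ab}$ joined to $t_L^a$ and $t_{L+1}^b$. Add a vertex $c$ joined to $s_{00},s_{11}$ and a vertex $c'$ joined to $s_{01},s_{10}$. Attach leaves $y_1,y_2,y_3$ to $c$ and a leaf $y_4$ to $c'$. For $i=0$ and $i=L+1$, attach one leaf to $t_i^0$ and two leaves to $t_i^1$. Finally, add isolated vertices $o,o'$.

We mark $16$ vertices: the quadruple $A$ consisting of $t_0^0,t_0^1$ and the two leaves at $t_0^1$; the corresponding quadruple $B$ at $R_{L+1}$; and $c,c',y_1,y_2,y_3,y_4,o,o'$. These names also serve as labels.

\smallskip\emph{The recursion.} Let $m=4$, with the following partitions.
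\[
\begin{array}{l|l}
\text{labels}&\text{partition}\\\hline
A&\{1\},\{2,3\},\{4\}\\
B&\{1,2\},\{3,4\}\\
c,c',y_1,y_2,y_3&\{1\},\{2,3,4\}\\
y_4&\{1\},\{2\},\{3\},\{4\}\\
o,o'&\{1,2,3,4\}
\end{array}
\]
The new $A,c,c',y_1,y_2$ are those of copy $1$. The new $y_3$ and $y_4$ are $y_4$ and $y_3$ of copy $1$, respectively. The new $B$ is $A$ of copy $4$. The new $o,o'$ are the vertices $c,c'$ shared by copies $2,3,4$.

Every label that is periodic under this relabeling is assigned to a block of size one. Hence the operator is non-degenerate; see \cite[Section~3]{HP26}.

For $n\ge1$, the graph $G_n$ is a chain of $4^n$ copies of $G_0$, in which consecutive copies share an end rung. Both free ends of the chain are copies of $R_0$. On a shared rung, each of the two vertices carries exactly two leaves. The switches are grouped into \emph{clusters} that share the pair $c,c'$. Say that a cluster has type $(d,p,p')$ if it has $d$ switches, $p$ leaves at $c$, and $p'$ leaves at $c'$. By induction:
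\begin{itemize}
\item the cluster with labels $c,c'$ has type $(1,3,1)$;
\item the cluster with labels $o,o'$ has type $(3,3,3)$ for odd $n$, and $(3,5,1)$ for even $n$;
\item all other clusters have $d=12$.
\end{itemize}

\smallskip\emph{Splitting the partition function.} A rung has three states: empty, $t^0$ occupied, or $t^1$ occupied. Summing over the interior rungs of a ladder gives the following matrix, indexed by the states of $R_0$ and $R_L$:
\[
\Theta=\begin{pmatrix}1&\lambda&\lambda\\1&0&\lambda\\1&\lambda&0\end{pmatrix}^{L}\operatorname{diag}(1,\lambda^{-1},\lambda^{-1})=\Theta_++\Theta_-.
\]
Here
\[
\Theta_-=\frac{(-\lambda)^L}{2\lambda}\,\chi\chi^{T},\qquad\chi=(0,1,-1)^T,
\]
and $\Theta_+$ is invariant under exchanging the two occupied states in either argument. The eigenvalues of the transfer matrix on symmetric vectors are the roots of $z^2-(1+\lambda)z-\lambda$. At $\lambda=-6$ they are $-2$ and $-3$. So the entries of $\Theta_+$ are $O(4^L)$ on a fixed small disc $\mathcal D$ around $-6$.

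Let $H_n$ be $G_n$ with the interior rungs of the ladders removed. It has $O(4^n)$ vertices and does not depend on $L$. Write $Z_{G_n}$ as a sum over the independent sets of $H_n$, with a factor $\Theta_++\Theta_-$ for each ladder, and expand the product. Between two consecutive ladders lies either one shared rung, or two switches and their three rungs. On this piece, apply $t^a\mapsto t^{1-a}$ and $s_{ab}\mapsto s_{1-a,1-b}$, and exchange the leaves of the shared rung accordingly. This is an automorphism of $H_n$ that fixes all other vertices. It changes the sign of the summand when the two ladders carry different signs. So only two terms survive, the one with all signs $+$ and the one with all signs $-$:
\[
Z_{G_n}=Z_n^++\Big(\frac{(-\lambda)^L}{2\lambda}\Big)^{4^n}Y_n,\qquad|Z_n^+|\le(C_04^L)^{4^n}\ \text{ on }\mathcal D.
\]
The constant $C_0$ is independent of $L$ and $n$. The polynomial $Y_n\in\Z[\lambda]$ is the partition function of $H_n$ with a factor $\chi$ inserted for each ladder end.

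\smallskip\emph{Computing $Y_n$.} Consider one switch. Let $\tau$ be the state of $R_{L+1}$, and let $x,x'\in\{0,1\}$ record the occupation of $c,c'$. Summing over $R_L$ and the clique gives $\lambda^2(x'-x)\chi(\tau)$. For instance, suppose that $t_{L+1}^0$ is occupied. Then occupying $t_L^0$ leaves only $s_{11}$ available, provided $x=0$. Occupying $t_L^1$ leaves only $s_{01}$ available, provided $x'=0$.

After this summation, each shared rung with its leaves contributes $2\lambda(1+\lambda)^2$. Each free end contributes $\lambda(1+\lambda)^2-\lambda(1+\lambda)=\lambda^2(1+\lambda)$. Each isolated vertex contributes $1+\lambda$. It remains to sum over $x,x'$ and the leaves in each cluster. We find that, up to powers of $2$, $\lambda$ and $1+\lambda$, the polynomial $Y_n$ equals
\[
\prod_{\text{clusters}}\big((1+\lambda)^p+(-1)^d(1+\lambda)^{p'}\big).
\]
For odd $n$, the cluster of type $(3,3,3)$ gives $Y_n=0$. For even $n\geq 2$, no factor vanishes at $-6$, so $|Y_n(-6)|\ge1$.

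\smallskip\emph{Conclusion.} Fix $L$ with $6^L/12>C_04^L$. Let $U$ and $U'$ be limit points of $4^{-n}\log|Z_{G_n}|$ along even and odd $n$, respectively. By \eqref{eq:usc} and the bound on $\mathcal D$,
\[
U(-6)\ge\log(6^L/12)>\log(C_04^L)\ge U'(-6).
\]
Suppose that $(\nu_{2n})$ and $(\nu_{2n+1})$ had a common limit point. Since $4^{-n}\deg Z_{G_n}$ converges, we could choose $U,U'\in\KK$ with the same Laplacian. Then $U-U'$ would be constant, and hence zero by \eqref{eq:axis}. This is a contradiction.
\end{proof}

\subsection{Sharpness of Theorem~\ref{thm:main}}\label{subsec:sharp}

\begin{example}[Irrational rotation]
Let $X=(\C^*)^2\times\C$, embedded in $\C^5$ by $(x,x^{-1},y,y^{-1},z)$. Take
\[
f(x,y,z)=(x^3y^{-4},x^4y^3,z^5),\qquad\gamma(\lambda)=(2,1,\lambda),\qquad\Sigma=z-x.
\]
The hypotheses hold with $\delta=5$. Write $3+4i=5e^{i\vartheta}$; then $\vartheta/\pi$ is irrational. We have $Z_n=\lambda^{5^n}-2^{5^n\cos n\vartheta}$, so the zeros lie on the circle of radius $2^{\cos n\vartheta}$. The measures do not converge in density along any arithmetic progression.
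\end{example}

\begin{example}[A transcendental coefficient]
Let $N_1=1$, $N_{j+1}=2^{jN_j}$ and $\vartheta=\sum_j2^{-N_j}$. Take $f(x,z)=(x^2,z^2)$, $\gamma(\lambda)=(e^{2\pi i\vartheta},\lambda)$ and $\Sigma=z-x+1$. For $N_j\le n<N_{j+1}$, the zeros of $Z_n$ are equally spaced on a circle of radius $r_n$, where
\[
\log_2r_n=2^{-n}\big(n-N_{j+1}+O(1)\big).
\]
As $j\to\infty$, this radius tends to $0$ for $N_j\le n\le jN_j/2$, and to $1$ for $2jN_j\le n<N_{j+1}$. So the averages accumulate both at the Dirac mass at $0$ and at the uniform measure on the unit circle.
\end{example}

\begin{example}[The exceptional set]
Let $g$ be a polynomial self-map of an affine space, $x_0$ a point and $P$ a polynomial, all over $\Qb$. Put $b_n=P(g^n(x_0))$, and fix $m>\max\{\deg g,2\}$. Take $f(x,z)=(g(x),z^m)$, $\gamma(\lambda)=(x_0,\lambda)$ and $\Sigma=z-P(x)$, so that $Z_n=\lambda^{m^n}-b_n$.

If $b_n=0$, then all zeros are at the origin. Otherwise $\log|b_n|=o(m^n)$, by Lemma~\ref{lem:growth} for $g$ and \eqref{eq:liouville}, and the zeros equidistribute on the unit circle. An almost periodic sequence with at most two values is periodic. So if the exceptional set in Theorem~\ref{thm:main} could always be taken finite, then $\{n:P(g^n(x_0))=0\}$ would always be eventually periodic. This is the dynamical Mordell--Lang conjecture for polynomial maps over $\Qb$, which to our knowledge is open.
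\end{example}

\end{document}
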